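# A martingale proof of the stationarity criterion for Markov-modulated generalized Ornstein-Uhlenbeck processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Behme and Sideris that characterizes strict stationarity of the Markov-modulated generalized Ornstein-Uhlenbeck process and identifies its stationary law as an exponential functional of the dual process. Necessity follows from the convergence of one measure-valued martingale. The accompanying integral test follows from an elementary maximal inequality. The state space is countable, no moments are assumed, and no result on perpetuities or exponential functionals is quoted. Two details of the original statement need correction, as we show by counterexamples.

*2020 Mathematics subject classification.* 60G10, 60J25 (primary), 60G51, 60H25 (secondary)

*Keywords:* exponential functional; generalized Ornstein-Uhlenbeck process; Markov additive process; martingale; perpetuity; stationary process

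## 1 Introduction

Let $((\xi,\eta),J)$ be a bivariate Markov additive process (MAP) whose modulating chain $J$ is ergodic on a countable set $S$. Behme and Sideris [4] introduced the *Markov-modulated generalized Ornstein-Uhlenbeck (MMGOU) process*
$$V_t=e^{-\xi_t}\Big(V_0+\int_{(0,t]}e^{\xi_{s-}}\,d\eta_s\Big),\qquad t\ge0, \tag{1.1}$$
where $V_0$ is conditionally independent of the MAP given $J_0$. For $|S|=1$ this is the process of de Haan and Karandikar [6], whose stationarity was characterized by Lindner and Maller [14]. The general characterization is [4, Thm. 3.3]. It says that, apart from a degenerate case, a stationary version exists exactly when an exponential integral of the dual MAP converges in probability. The limit then has the stationary law, and convergence is decided by an integral test. Throughout, [4] refers to the arXiv version of December 2020.

We know of no proof other than that of [4], from which the result is also quoted in the recent paper [1]. That proof distinguishes cases according to the long-time behaviour of $\xi$. Its main input is the theorem of [3] that an exponential integral of a MAP converges, is degenerate, or tends to infinity in modulus in probability. This rests on the work of Erickson and Maller [9] on Lévy integrals and of Alsmeyer and Buckmann [2] on Markov-modulated perpetuities. Behind these stand fluctuation theory for Markov random walks and the i.i.d. theory of Vervaat [16] and Goldie and Maller [12].

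Our first aim is to replace this chain of results by a direct argument. In Section 2 we transport an invariant law by the time-reversed flow. This gives a martingale of probability measures, which must converge. Since the flow is affine, two quantiles recover its coefficients, so these converge as well. No divergence theorem is needed. The martingale goes back to Furstenberg [10], and Bougerol and Picard [5] used it for i.i.d. affine recursions with logarithmic moments.

Our second aim is an elementary proof of the integral test, given in Section 3. The delicate case is that of infinite means, usually treated with the theorems of Kesten [13] and Erickson [8]. We use instead a maximal inequality whose proof takes a few lines.

The theorem is stated and proved in Section 4. Two examples there show that the statement in [4] omits one degenerate family of stationary processes, and that the excursion terms in its integral test must be changed. Both corrections agree with the discrete-time results of [2].

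## 2 Invariant laws and the time-reversed flow

### 2.1 Preliminaries on Markov additive processes and their duals

The chain $J$ is irreducible, non-explosive and positive recurrent. It has intensities $q_{ik}$, holding rates $q_j=-q_{jj}$ and stationary law $\pi$. We write $\mathbb P_j$ and $\mathbb P_\pi$ according to the initial law, and $\mathbb T_j=\{t:J_t=j\}$. While $J$ is in state $j$, the pair $(\xi,\eta)$ evolves as a Lévy process $(\xi^j,\eta^j)$. At a transition $i\to k$ it makes an independent jump whose law depends only on $(i,k)$. Paths are càdlàg and $\xi_0=\eta_0=0$. Put
$$L_t=\eta_t-[\xi,\eta]^c_t+\sum_{0<s\le t}(e^{-\Delta\xi_s}-1)\Delta\eta_s. \tag{2.1}$$
Applying this formula on each sojourn and at each transition shows that $((\xi,L),J)$ is again a MAP.

Let $((\xi^*,L^*),J^*)$ be its dual, and abbreviate $(\zeta,\chi)=(-\xi^*,-L^*)$. Explicitly, $J^*$ has intensities $q^*_{ik}=\pi_kq_{ki}/\pi_i$. In state $j$ the pair $(\zeta,\chi)$ evolves as $(\xi^j,L^j)$, and at a transition $i\to k$ it jumps as $(\xi,L)$ does at $k\to i$. The symbols $\mathbb P^*_j$, $\mathbb P^*_\pi$ and $\mathbb T^*_j$ refer to $J^*$. The two chains have the same holding rates, and
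$$\pi_{i_0}q_{i_0i_1}\cdots q_{i_{n-1}i_n}=\pi_{i_n}q^*_{i_ni_{n-1}}\cdots q^*_{i_1i_0}. \tag{2.2}$$
Conditioning on the path of the chain therefore gives the usual duality, cf. [7, Lemma 21]. For fixed $t$, in the sense of finite-dimensional laws,
$$(\xi_t-\xi_{t-s},\,L_t-L_{t-s},\,J_{t-s})_{s\le t}\text{ under }\mathbb P_\pi\ \overset d=\ (\zeta_s,\chi_s,J^*_s)_{s\le t}\text{ under }\mathbb P^*_\pi. \tag{2.3}$$

The exponential integral called $\mathfrak E_{(-\xi^*,-L^*)}(t)$ in [4] is
$$Z_t=\int_{(0,t]}e^{-\zeta_{s-}}\,d\chi_s .$$
We work with the increasing affine maps
$$\Phi_t(x)=e^{-\xi_t}\Big(x+\int_{(0,t]}e^{\xi_{s-}}\,d\eta_s\Big),\qquad \Psi_t(x)=e^{-\zeta_t}x+Z_t .$$
Thus $V_t=\Phi_t(V_0)$, and $(V,J)$ is a Markov process with semigroup $P_tf(x,j)=\mathbb E_jf(\Phi_t(x),J_t)$. For $s\le t$ the map
$$\Psi_{s,t}(x):=\Psi_s^{-1}(\Psi_t(x))=e^{-(\zeta_t-\zeta_s)}x+\int_{(s,t]}e^{-(\zeta_{u-}-\zeta_s)}\,d\chi_u$$
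depends only on increments after $s$. So, given the past up to a finite stopping time $s$, the process $(\Psi_{s,s+t},J^*_{s+t})_{t\ge0}$ has the law of $(\Psi_t,J^*_t)_{t\ge0}$ under $\mathbb P^*_{J^*_s}$.

The following lemma is a joint version of [4, Lemma 3.1], which extends [14, Prop. 2.3]. Riemann sums suffice to prove it.

**Lemma 2.1.** *For each $t\ge 0$, the triple $(J_0,J_t,\Phi_t)$ under $\mathbb P_\pi$ has the law of $(J^*_t,J^*_0,\Psi_t)$ under $\mathbb P^*_\pi$.*

*Proof.* By (2.1), $\Delta L=e^{-\Delta\xi}\Delta\eta$ and $[\xi,L]^c=[\xi,\eta]^c$. Hence
$$[e^\xi,L]_t=\int_{(0,t]}e^{\xi_{s-}}d[\xi,\eta]^c_s+\sum_{0<s\le t}e^{\xi_{s-}}(1-e^{-\Delta\xi_s})\Delta\eta_s=\int_{(0,t]}e^{\xi_{s-}}d(\eta-L)_s .$$
Let $t_k=kt/n$. For semimartingales $H$ and $L$, left-endpoint sums converge in probability to $\int H_-\,dL$, and right-endpoint sums to $\int H_-\,dL+[H,L]$; see [15, Thms. II.21 and II.23]. Therefore, in probability,
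$$\sum_{k=1}^ne^{-(\xi_t-\xi_{t_k})}(L_{t_k}-L_{t_{k-1}})\to\Phi_t(0),\qquad \sum_{k=0}^{n-1}e^{-\zeta_{t_k}}(\chi_{t_{k+1}}-\chi_{t_k})\to Z_t .$$
By (2.3), the first sum jointly with $(J_0,J_t,\xi_t)$ has the law of the second jointly with $(J^*_t,J^*_0,\zeta_t)$. ∎

### 2.2 A measure-valued martingale

Call a family $(\mu_j)_{j\in S}$ of probability measures on $\mathbb R$ *invariant* if the law $\kappa(dx\times\{j\})=\pi_j\mu_j(dx)$ is invariant for $(P_t)$. Write $\Psi\mu$ for the image of a measure $\mu$ under a map $\Psi$, and put
$$m_t=\Psi_t\,\mu_{J^*_t}.$$
Lemma 2.1 gives $\mathbb E_\pi[\mathbf 1_{\{J_t=j\}}\Phi_t\mu_{J_0}]=\pi_j\mathbb E^*_j[m_t]$. So invariance is equivalent to
$$\mathbb E^*_j[m_t]=\mu_j\qquad\text{for all }j\in S,\ t\ge0. \tag{2.4}$$
Call the MAP *degenerate* if there are constants $c_j$, $j\in S$, such that
$$\Phi_t(c_{J_0})=c_{J_t}\qquad\mathbb P_\pi\text{-a.s. for all }t\ge0. \tag{2.5}$$

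**Proposition 2.2.** *If $(\mu_j)$ is invariant, then one of the following holds.*

- (i) *$\mu_j=\delta_{c_j}$ for all $j$, and these constants satisfy (2.5).*
- (ii) *The MAP is degenerate, and there is $g:S\to\mathbb R$ with $\xi_t=g(J_t)-g(J_0)$ a.s. for all $t$.*
- (iii) *There is a finite random variable $Z_\infty$ such that, $\mathbb P^*_\pi$-a.s. and for every $j$, we have $\zeta_t\to\infty$ and $Z_t\to Z_\infty$ as $t\to\infty$ along $\mathbb T^*_j$.*

*Proof.* Suppose first that some $\mu_j$ is a Dirac measure. By (2.4), $m_1=\mu_j$ holds $\mathbb P^*_j$-a.s. Since $\mathbb P^*_j(J^*_1=i)>0$ and $\Psi_1$ is injective, every $\mu_i$ is a Dirac measure $\delta_{c_i}$. Now (2.4) says $\Psi_t(c_{J^*_t})=c_{J^*_0}$ a.s., which is (2.5) by Lemma 2.1. This is (i).

Assume from now on that no $\mu_j$ is a Dirac measure. By (2.4) and the Markov property, $m_t(f)=\int f\,dm_t$ is a bounded càdlàg martingale for each $f\in C_0(\mathbb R)$. Apply martingale convergence to a countable dense set of such $f$. This shows that $m_t$ converges vaguely a.s. to a random subprobability measure $m_\infty$, and that $m_t=\mathbb E^*_\pi[m_\infty\mid\mathcal F^*_t]$, where $(\mathcal F^*_t)$ is the filtration of the dual. In particular $m_\infty$ has mass one a.s., so the convergence is weak.

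Let $Q_j(u)=\inf\{x:\mu_j((-\infty,x])\ge u\}$ for $0<u<1$. For $t\in\mathbb T^*_j$ the $u$-quantile of $m_t$ is
$$e^{-\zeta_t}Q_j(u)+Z_t .$$
Weak convergence implies that quantiles converge to finite limits for all but countably many $u$. As $Q_j$ is monotone and not constant, for almost every path there are two such values $u,v$ with $Q_j(u)\ne Q_j(v)$. Subtracting the two quantiles, we see that a.s.
$$(e^{-\zeta_t},Z_t)\to(\alpha_j,\beta_j)\in[0,\infty)\times\mathbb R\qquad\text{along }\mathbb T^*_j .$$
Moreover $m_\infty$ is the image of $\mu_j$ under $x\mapsto\alpha_jx+\beta_j$.

If $\mathbb P^*_j(\alpha_j=0)=1$ for all $j$, then $m_\infty$ is $\mathbb P^*_\pi$-a.s. a Dirac measure $\delta_{Z_\infty}$. This forces $(\alpha_i,\beta_i)=(0,Z_\infty)$ for all $i$, which is (iii).

Otherwise fix $j$ with $\mathbb P^*_j(\alpha_j>0)>0$, and work under $\mathbb P^*_j$. Let $0=\rho_0<\rho_1<\cdots$ be the integers in $\mathbb T^*_j$. The maps $\Psi_{\rho_{n-1},\rho_n}$ are i.i.d., and on $\{\alpha_j>0\}$ they converge to the identity. By the second Borel-Cantelli lemma they equal the identity a.s. Hence $m_{\rho_n}=\mu_j$ for all $n$. It follows that $m_\infty=\mu_j$, and so $m_t=\mu_j$ a.s. for all $t$.

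Applying $\Psi_1^{-1}$ to $m_{1+t}=m_1$ gives $\Psi_{1,1+t}\,\mu_{J^*_{1+t}}=\mu_{J^*_1}$. By the Markov property and irreducibility, $m_t=\mu_i$ holds $\mathbb P^*_i$-a.s. for every $i$. By Lemma 2.1 this means $\Phi_t\mu_{J_0}=\mu_{J_t}$, and therefore
$$\Phi_t(Q_{J_0}(u))=Q_{J_t}(u)\qquad\mathbb P_\pi\text{-a.s.},\quad 0<u<1 .$$
Choose $u<v$ with $Q_j(u)<Q_j(v)$. The constants $c_i=Q_i(u)$ satisfy (2.5), and $w_i=Q_i(v)-Q_i(u)$ satisfies $e^{-\xi_t}w_{J_0}=w_{J_t}$. Thus all $w_i$ are positive, and (ii) holds with $g(i)=-\log w_i$. ∎

## 3 An integral test for the exponential integral

This section is needed only to express convergence of $Z_t$ through the characteristics of the MAP.

### 3.1 Perpetuities and a maximal inequality

Let $X,X_1,X_2,\dots$ be i.i.d. with $\mathbb P(X>0)>0$. Put
$$T_n=\sum_{k=1}^nX_k^+,\qquad R(y)=\sum_{n\ge0}\mathbb P(T_n<y),\qquad h(y)=\mathbb E[X^+\wedge y].$$
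Then $R(y)=\mathbb E N_y$, where $N_y=\min\{n\ge0:T_n\ge y\}$. For $y>0$ the sum $\sum_{k\le N_y}(X_k^+\wedge y)$ lies between $y$ and $2y$. Wald's identity thus gives Erickson's estimate [8],
$$y\le R(y)h(y)\le2y . \tag{3.1}$$
The function $R$ is nondecreasing and vanishes on $(-\infty,0]$. Restarting the walk at time $N_x$, respectively at time $1$, gives for $x,y\ge0$
$$R(x+y)\le R(x)+R(y),\qquad \mathbb ER\big((y-X^+)^+\big)=R(y)-\mathbf 1_{\{y>0\}} . \tag{3.2}$$

Part a) of the next lemma is a standard last-exit argument. The proof of b) follows the pattern of Garsia's proof of the maximal ergodic theorem [11], with the maximum measured on the scale $R$.

**Lemma 3.1.** *Let $(X_n,Y_n)$ be i.i.d. copies of $(X,Y)$, where $Y\ge0$.*

- a) *If a.s. $Y_n\le T_{n-1}$ for all large $n$, then $\mathbb ER(Y)<\infty$.*
- b) *$\mathbb P(Y_1+\dots+Y_n>T_{n-1}\text{ for some }n\ge1)\le\mathbb ER(Y)$.*

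*Proof.* a) Choose $k$ such that $p=\mathbb P(Y_i\le T_{i-1}\text{ for all }i>k)>0$. The event
$$G_n=\{Y_n>T_{n-1}\}\cap\{Y_{n+i}\le T_{n+i-1}-T_n\text{ for all }i>k\}$$
has probability $p\,\mathbb P(Y_n>T_{n-1})$ and excludes every $G_l$ with $l>n+k$. So at most $k+1$ of these events occur, and $p\,\mathbb ER(Y)=\sum_n\mathbb P(G_n)\le k+1$.

b) Assume $\mathbb ER(Y)<\infty$ and let $M_n=\max_{1\le k\le n}(Y_1+\dots+Y_k-T_{k-1})\ge0$. By subadditivity, $\mathbb ER(M_n)\le n\,\mathbb ER(Y)<\infty$. We have
$$M_n\le M_{n+1}=Y_1+(M_n'-X_1^+)^+,$$
where $M'_n$ is a copy of $M_n$ independent of $(X_1,Y_1)$. Hence (3.2) yields
$$\mathbb ER(M_n)\le\mathbb ER(M_{n+1})\le\mathbb ER(Y)+\mathbb ER(M_n)-\mathbb P(M_n>0).$$
Cancel $\mathbb ER(M_n)$ and let $n\to\infty$. ∎

From this we recover the criterion of Goldie and Maller [12].

**Proposition 3.2.** *Let $(X_n,B_n)$ be i.i.d. copies of $(X,B)$, and suppose $D_n=X_1+\dots+X_n\to\infty$ a.s. Then $\sum_ne^{-D_{n-1}}B_n$ converges a.s. if and only if $\mathbb ER(\log^+|B|)<\infty$.*

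*Proof.* If the series converges, then eventually $\log|B_n|\le D_{n-1}\le T_{n-1}$, and Lemma 3.1 a) applies to $\log^+|B|$.

Conversely, assume $\mathbb ER(\log^+|B|)<\infty$. Suppose first that $\mathbb EX^+<\infty$. Then $\mathbb EX>0$, since a walk with negative mean drifts to $-\infty$ and a centred walk is recurrent. By (3.1), $\mathbb E\log^+|B|<\infty$. So $D_n/n\to\mathbb EX$ and $\log^+|B_n|=o(n)$ a.s., and the series converges by the root test.

Now let $\mathbb EX^+=\infty$. Since $D_n>0$ eventually, we have $X_n^-\le T_{n-1}$ eventually. By Lemma 3.1 a) and subadditivity, $Y=2X^-+2\log^+|B|$ satisfies $\mathbb ER(Y)<\infty$. Apply Lemma 3.1 b) to $Y\mathbf 1_{\{Y>K\}}$. With probability at least $1-\mathbb E[R(Y);Y>K]$, we get for all $n$
$$\log\big|e^{-D_{n-1}}B_n\big|\le-T_{n-1}+\tfrac12\sum_{k\le n}Y_k\le\tfrac12(Kn-T_{n-1}).$$
As $T_n/n\to\infty$ a.s., the series converges a.s. on this event. Let $K\to\infty$. ∎

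### 3.2 From perpetuities to exponential integrals

Under $\mathbb P^*_j$, let $\tau^{ex}$ and $\tau^{re}$ be the first exit and return times of $J^*$. The first excursion acts as the map $x\mapsto e^{-X^{e}}x+B^{e}$, where
$$X^{e}=\zeta_{\tau^{re}}-\zeta_{\tau^{ex}-},\qquad B^{e}=\int_{[\tau^{ex},\tau^{re}]}e^{-(\zeta_{s-}-\zeta_{\tau^{ex}-})}\,d\chi_s .$$
Let $\nu_j$ be the Lévy measure of $(\xi^j,L^j)$, and put $\Lambda_j=\nu_j+q_j\mathbb P^*_j((X^e,B^e)\in\cdot\,)$. The second term is absent if $|S|=1$. Define
$$A_j(x)=1+\int_1^x\Lambda_j((u,\infty)\times\mathbb R)\,du,\qquad I_j=\int_{\{|b|>e\}}\frac{\log|b|}{A_j(\log|b|)}\,\Lambda_j(\mathbb R\times db).$$
The integral test is the condition
$$\lim_{t\to\infty,\ t\in\mathbb T_j}\xi_t=\infty\quad\mathbb P_j\text{-a.s.}\qquad\text{and}\qquad I_j<\infty. \tag{$C_j$}$$

**Proposition 3.3.** *Fix $j\in S$.*

- a) *If $(C_j)$ holds, then in $\mathbb P^*_\pi$-probability $Z_t$ converges to a finite limit and $e^{-\zeta_t}\to0$.*
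- b) *If, $\mathbb P^*_j$-a.s. along $\mathbb T^*_j$, $\zeta_t\to\infty$ and $Z_t$ converges to a finite limit, then $(C_j)$ holds.*

*Proof.* By (2.2), a loop of states from $j$ to $j$ is as likely for $J$ as the reversed loop is for $J^*$. Given the loop, the excursion increments of $\xi$ and of $\zeta$ are sums of independent pieces with the same laws. After the excursion intervals are deleted from the time axis, $\xi$ and $\zeta$ therefore have the same law. So the first half of $(C_j)$ is equivalent to
$$\zeta_t\to\infty\quad\text{along }\mathbb T^*_j,\quad\mathbb P^*_j\text{-a.s.},$$
and we may assume this in both parts.

Take an independent Poisson clock of rate one. Let $\tau_1<\tau_2<\cdots$ be the positive times in $\mathbb T^*_j$ at which $J^*$ enters $j$, or $(\zeta,\chi)$ has a jump outside $[-1,1]^2$, or the clock rings. Put $\tau_0=0$. Under $\mathbb P^*_j$ the maps $\Psi_{\tau_{n-1},\tau_n}(x)=e^{-X_n}x+B_n$ are i.i.d., with
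$$\zeta_{\tau_n}=D_n\to\infty,\qquad Z_{\tau_n}=\sum_{k\le n}e^{-D_{k-1}}B_k .$$
We claim that
$$Z_{\tau_n}\text{ converges }\mathbb P^*_j\text{-a.s.}\iff I_j<\infty. \tag{3.3}$$

Let $\sigma$ be the time of the first exit, large jump or ring. It is exponential with rate $\lambda=q_j+\nu_j(\mathbb R^2\setminus[-1,1]^2)+1$. Splitting the first cycle into $[0,\sigma)$ and $[\sigma,\tau_1]$ gives
$$X_1=X'+X'',\qquad B_1=B'+e^{-X'}B'',\qquad\text{where }(X',B')=(\zeta_{\sigma-},Z_{\sigma-}). \tag{3.4}$$
The law of $(X'',B'')$ agrees with $\Lambda_j/\lambda$ outside $[-1,1]^2$.

Before $\sigma$, the pair $(\zeta,\chi)$ coincides with a Lévy process $(\zeta',\chi')$ that has bounded jumps and is independent of $\sigma$. Such a process is a drift plus a square-integrable martingale. By Doob's inequality, $U=\sup_{s\le\sigma}|\zeta'_s|$ is integrable. By Itô's isometry there is $C<\infty$ such that $\mathbb E|\int_{(0,\sigma]}H\,d\chi'|\le C$ for all predictable $H$ with $|H|\le1$. Taking $H_s=e^{-x-\zeta'_{s-}}\wedge1$ and using Markov's inequality, we obtain
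$$\mathbb P(|B'|>e^{2x})\le\mathbb P(U>x)+Ce^{-x},\qquad x>0 .$$
Thus $|X'|$ and $\log^+|B'|$ are integrable.

Let $R$ and $h$ be formed from $X_1$. By (3.4),
$$\big|\log^+|B_1|-\log^+|B''|\big|\le\log2+|X'|+\log^+|B'| .$$
Since $R$ is subadditive and $R(y)\le R(1)(1+y)$, the expectations $\mathbb ER(\log^+|B_1|)$ and $\mathbb ER(\log^+|B''|)$ are finite together.

Also $|h(y)-\mathbb E[(X'')^+\wedge y]|\le\mathbb E|X'|$, so $\lambda h-A_j$ is bounded on $[1,\infty)$. There $h\ge h(1)>0$ and $A_j\ge1$. By (3.1), $R(y)$ therefore lies between two positive multiples of $y/A_j(y)$ for $y\ge1$. Hence $\mathbb ER(\log^+|B''|)<\infty$ if and only if $I_j<\infty$. Proposition 3.2 now gives (3.3), and b) follows.

For a), the strong Markov property at $\tau_1$ and (3.3) show that $\zeta_{\tau_n}\to\infty$ and that $Z_{\tau_n}$ has a finite limit $Z_\infty$, $\mathbb P^*_\pi$-a.s. Let $\tau(t)$ be the first $\tau_n$ after $t$. Under $\mathbb P^*_\pi$ the law of $\Psi_{t,\tau(t)}$ does not depend on $t$. So for every $x$,
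$$\Psi_t(x)=Z_{\tau(t)}+e^{-\zeta_{\tau(t)}}\,\Psi_{t,\tau(t)}^{-1}(x)\longrightarrow Z_\infty\qquad\text{in probability.}$$
Take $x=0$ and $x=1$. ∎

## 4 Stationarity of the Markov-modulated GOU process

We can now prove the characterization. All statements on $V$ refer to $\mathbb P_\pi$.

**Theorem 4.1.** *Let $V$ be the MMGOU process (1.1). If $V$ is strictly stationary, then one of the following holds.*

- a) *$Z_t=\mathfrak E_{(-\xi^*,-L^*)}(t)$ converges in $\mathbb P^*_\pi$-probability to a finite random variable, and $(C_j)$ holds for every $j$.*
- b) *There are constants $c_j$ such that $V_t=c_{J_t}$ a.s. for all $t$.*
- c) *The MAP is degenerate with constants $c_j$, and there are a function $g$ and a random variable $W$ such that, a.s. for all $t$,*
$$\xi_t=g(J_t)-g(J_0),\qquad V_t=c_{J_t}+e^{-g(J_t)}W .$$

*Conversely, if $Z_t$ converges in $\mathbb P^*_\pi$-probability to a finite $Z_\infty$, then $V_0$ can be chosen so that $V$ is strictly stationary and $V_0$ has the $\mathbb P^*_\pi$-law of $Z_\infty$. If the MAP is degenerate, as it is in b) and c), then $V_0=c_{J_0}$ gives the strictly stationary process $(c_{J_t})_{t\ge0}$.*

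*Finally, if $(C_j)$ holds for some $j$, then $Z_t$ converges in probability and the stationary law is unique. For a non-degenerate MAP, convergence of $Z_t$ in probability is equivalent to $(C_j)$ for some $j$, and to $(C_j)$ for all $j$.*

Before the proof we compare this with the original formulation.

**Remarks 4.2.**

1. In particular, a stationary version exists if and only if $Z_t$ converges in probability or (1.1) has a solution of the form $c_{J_t}$. This is the existence criterion of [4, Thm. 3.3], with the same stationary law and under the same hypotheses.
2. Alternative c) is missing in [4]. It does not affect existence, but Example 4.3 shows that it is needed to describe a given stationary process. Similarly, the last equivalence needs non-degeneracy, as $\xi=\eta=0$ shows.
3. In place of the law of $B^e$, the test $I^j_{(\xi,L)}<\infty$ of [4] uses two laws attached to an excursion of $J$. These are the law of the increment of $L$ and the law of the forward integral $\int e^{-(\xi_{s-}-\xi_{\tau^{ex}})}dL_s$. Example 4.4 shows that this version is neither necessary nor sufficient. We have also included the exit jump in $X^e$, and normalized the additive constant in $A_j$ to $1$ so that the denominator is positive. For $|S|=1$ the test is equivalent to that of [9].

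*Proof of Theorem 4.1.* Let $V$ be strictly stationary with marginal law $\varrho$. The pair $(V,J)$ is not assumed stationary, so we average in the manner of Krylov and Bogoliubov. The laws
$$\kappa_n=\frac1n\int_0^n\mathbb P_\pi((V_s,J_s)\in\cdot\,)\,ds$$
all have marginals $\varrho$ and $\pi$. They are thus tight, and along a subsequence they converge weakly to some $\kappa$ with the same marginals. If $f$ is bounded and continuous, then so is $P_tf$, and $|\kappa_n(P_tf)-\kappa_n(f)|\le2t\|f\|_\infty/n$. Hence $\kappa(dx\times\{j\})=\pi_j\mu_j(dx)$ for an invariant family $(\mu_j)$. We go through the three cases of Proposition 2.2.

In case (iii), Proposition 3.3 b) gives $(C_j)$ for all $j$. Further,
$$\mathbb P^*_\pi(|Z_t-Z_\infty|>\varepsilon)=\sum_{j\in S}\mathbb P^*_\pi(J^*_t=j,\ |Z_t-Z_\infty|>\varepsilon)\to0,$$
because the $j$-th term tends to zero and is at most $\pi_j$. This is a).

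In the other two cases (2.5) gives
$$V_t-c_{J_t}=e^{-\xi_t}(V_0-c_{J_0}). \tag{4.1}$$
In case (ii) this is c), with $W=e^{g(J_0)}(V_0-c_{J_0})$.

In case (i), $\varrho$ is carried by the countable set $E=\{c_j:j\in S\}$. By (4.1), $p=\mathbb P_\pi(V_t\ne c_{J_t})$ does not depend on $t$, so
$$p=\sum_{j\in S}\ \sum_{x\in E\setminus\{c_j\}}\kappa_n(\{(x,j)\}).$$
Each of these singletons is closed and $\kappa$-null, so each term tends to zero along the subsequence. The terms are bounded by $\varrho(\{x\})$ and the inner sums by $\pi_j$. Dominated convergence, used twice, gives $p=0$. This is b).

For the converse, suppose $Z_t\to Z_\infty$ in probability. Let $\mu^s_j$ and $\mu_j$ be the $\mathbb P^*_j$-laws of $Z_s$ and $Z_\infty$. From $Z_{t+s}=\Psi_t(\Psi_{t,t+s}(0))$ we get $\mu_j^{t+s}=\mathbb E^*_j[\Psi_t\mu^s_{J^*_t}]$. Integrating bounded continuous functions and letting $s\to\infty$ yields (2.4). So if $V_0$ has conditional law $\mu_{J_0}$, the Markov process $(V,J)$ is strictly stationary. The law $\sum_j\pi_j\mu_j$ of $V_0$ is that of $Z_\infty$ under $\mathbb P^*_\pi$. The degenerate case is immediate from (2.5).

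If $(C_j)$ holds for some $j$, then $Z_t$ converges by Proposition 3.3 a). The same proposition and Lemma 2.1 show that $V_t=e^{-\xi_t}V_0+\Phi_t(0)$ converges in law to $Z_\infty$ for every $V_0$. This proves uniqueness. Lastly, suppose that the MAP is non-degenerate and $Z_t$ converges in probability. Then a stationary version exists, and b) and c) are excluded. So a) holds, which gives $(C_j)$ for all $j$. ∎

We close with the two examples announced above.

**Example 4.3.** Let $S=\{1,2\}$, $q_{12}=q_{21}=1$, $\xi=0$ and $\eta_t=J_t-J_0$. Take $V_0=J_0+W$ with $W$ independent and standard normal. Then $V_t=J_t+W$ is strictly stationary and is not a function of $J_t$. However, $Z_t=J^*_0-J^*_t$ does not converge in probability. So neither a) nor b) holds.

**Example 4.4.** We use a petal flower chain, as in [2, 3]. Let $S=\{0\}\cup(\mathbb N\times\{1,2,3\})$. From $0$ the chain jumps to $(k,1)$ at rate $2^{-k}$, $k\ge1$. It then makes the transitions $(k,1)\to(k,2)\to(k,3)\to0$, each at rate one. At these three transitions $(\xi,\eta)$ jumps by
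$$(-\log a_k,\,0),\qquad(0,\,b_k),\qquad(\log a_k,\,0),$$
respectively, where $a_k,b_k>0$. In state $0$ the process $\xi$ has unit drift, and there is no other motion.

Here $L=\eta$, and $\xi_t\to\infty$ along every $\mathbb T_j$. A tour of the $k$-th petal maps $V$ to $V+b_k/a_k$, so the MAP is not degenerate. On the dual tour $(X^e,B^e)=(0,b_k/a_k)$. By Theorem 4.1, both convergence of $Z_t$ in probability and existence of a stationary version are equivalent to
$$\sum_k2^{-k}\log^+(b_k/a_k)<\infty. \tag{4.2}$$
The two excursion variables used in [4] take the values $b_k$ and $a_kb_k$ instead.

First let $a_k=\exp(-2^k)$ and $b_k=1$. Both variables are at most $1$, so $I^0_{(\xi,L)}=0$. Yet (4.2) fails.

Next let $a_k=b_k=\exp(2^k)$, so that (4.2) holds. Over an excursion from any state $j$, the increment of $\xi$ is a constant plus the time spent in $0$, and is thus integrable. So the denominator in the test of [4] is bounded, and it is positive here. The process $L$ is nondecreasing. Conditioning on the first petal entered from $0$ shows that its increment has infinite logarithmic moment, since $\sum_k2^{-k}\log b_k$ diverges even with the petal of $j$ omitted. Hence $I^j_{(\xi,L)}=\infty$ for every $j$, although $Z_t$ converges in probability.
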